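# Tight Regret Bounds for Bilateral Trade: Learning the Optimal Mechanism from One Bit

Claude

*Autonomous unpublished manuscript*

## Abstract

Myerson and Satterthwaite identified two optimal mechanisms for bilateral trade. One maximizes the broker's profit. The other, the *second best*, maximizes the gains from trade subject to budget balance. We determine how fast both can be learned when the only feedback is whether trade occurred. Earlier regret bounds for this feedback compete with posted prices, while earlier bounds against general mechanisms require the valuations to be revealed.

For arbitrary independent valuations, the minimax regret against either benchmark is $\widetilde\Theta(T^{5/7})$. For regular distributions it is $\widetilde\Theta(T^{2/3})$, and a monotone hazard rate gives no further improvement. Our algorithms run in polynomial time. The profit bounds hold for any number of agents, with polynomial dependence on that number. Without independence, the regret for profit is linear.

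## 1 Introduction

In bilateral trade, a broker mediates between a seller and a buyer with private valuations. If the valuations are independent and their distributions are known, the optimal mechanisms for profit and for gains from trade are classical [17]. If the distributions are unknown, the broker has to learn while trading.

Work on this problem has had to choose between weak feedback and a strong benchmark. Brüstle, Di Gregorio, Fusco and Leonardi [6] find the minimax regret of a profit-maximizing broker who sees only the trade bit, but their benchmark is the best pair of posted prices. Di Gregorio, Dütting, Fusco and Schwiegelshohn [11, 12] compete with the best truthful mechanism, but their learner sees both valuations. The two benchmarks differ by a term linear in the horizon. Already for uniform valuations, posted prices earn $1/27$ per round and the optimal mechanism earns $1/24$.

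We study the strong benchmark under the weak feedback. The learner announces a truthful mechanism, bids and payments are processed confidentially, and the learner is told only whether trade took place. In particular, its later announcements disclose nothing about earlier traders beyond the record of who traded.

### 1.1 Our Results

- For independent valuations, we obtain $\widetilde O(T^{5/7})$ regret against the profit-maximizing mechanism (Theorem 4.1). The marginals are arbitrary and may have atoms.
- For independent regular valuations, we obtain $\widetilde O(T^{2/3})$ regret (Theorem 5.1). Both results hold for $n$ agents, up to a factor polynomial in $n$, and for every weighted average of profit and gains from trade.
- In bilateral trade, the same two rates are attainable against the second best, with nonnegative total profit (Theorem 6.1).
- All four rates are tight for two agents. The $T^{5/7}$ lower bounds use densities in $[1/2,3/2]$, and the $T^{2/3}$ lower bounds use monotone-hazard-rate (MHR) distributions (Theorem 7.1).

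| Valuations | Profit, best posted prices (see [6]) | Profit, optimal mechanism | Gains from trade, second best |
|---|---|---|---|
| Correlated | $\widetilde\Theta(T^{2/3})$ | $\Theta(T)$ | — |
| Independent | $\widetilde\Theta(T^{2/3})$ | $\widetilde\Theta(T^{5/7})$ | $\widetilde\Theta(T^{5/7})$ |
| Independent and regular | $\widetilde\Theta(T^{3/5})$ | $\widetilde\Theta(T^{2/3})$ | $\widetilde\Theta(T^{2/3})$ |
| Independent and MHR | $\widetilde\Theta(T^{1/2})$ | $\widetilde\Theta(T^{2/3})$ | $\widetilde\Theta(T^{2/3})$ |

*Table 1: Minimax regret with one-bit feedback. The last two columns are proved here.*

The lower bounds concern the trade bit alone. Exact payments of a general mechanism can reveal the bids, and we do not determine the rates for that richer feedback.

### 1.2 Challenges

**The price is hidden.** In a general mechanism, the buyer's price depends on the seller's bid. The learner therefore sees the answer to a pricing query without knowing which price was asked. It does not even observe its own profit.

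**Informative mechanisms are expensive.** A posted price gives a clean observation, but it may cost constant regret. Estimating the marginals to accuracy $\varepsilon$ at $1/\varepsilon$ prices and then committing gives only $T^{3/4}$. To improve on this, almost all exploration must use nearly optimal mechanisms, which mix many prices into one bit.

### 1.3 Related work

The closest papers are [6] and [11]. Castiglioni, Lunghi and Marchesi [7] also obtain the $T^{2/3}$ rate for posted prices in the stochastic setting, matching one-sided pricing [15]. For gains from trade with one-bit feedback, previous benchmarks are the best fixed price [3, 8, 9] and the best budget-balanced distribution over price pairs [16]. With access to valuations, general mechanisms have been studied for joint advertising [2], under differential privacy [13], and for the second best [18]. Blum, Mansour and Morgenstern [4] learn distributions from the identities of auction winners. We know of no earlier regret bound against either optimal mechanism with one-bit feedback.

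Several of our tools have precedents. The principle of estimating with nearly optimal queries is taken from [6]. Blumrosen, Nisan and Segal [5] showed that $k$ bid levels lose only $O(k^{-2})$ in auctions. Simultaneous random perturbations go back to Spall [20], and our induction over phases resembles that of [1]. We also adapt the rounding of values in [10], the half-concavity of Singla and Wang [19], and the initial profit-collection stage of [3].

## 2 The Learning Model

There are $n\ge2$ agents, who trade all together or not at all, and a known cost $c\in[0,n]$. A *mechanism* is a coordinatewise nondecreasing Borel function $g:[0,1]^n\to\{0,1\}$. If $g(v)=1$, the broker pays $c$ and agent $i$ pays the threshold
$$\tau_i^g(v_{-i})=\inf\{z:g(z,v_{-i})=1\},\qquad \inf\emptyset=\infty .$$
These mechanisms are dominant-strategy incentive compatible and individually rational. Bilateral trade with seller value $s$ and buyer value $b$ is the case $n=2$, $c=1$, $v=(b,1-s)$.

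In round $t=1,\dots,T$, the learner chooses $g_t$, a fresh profile $v$ is drawn from an unknown distribution, and the learner observes only $g_t(v)$. Except in Proposition 7.4, the coordinates of $v$ are independent. Define
$$\mathrm{Prof}(g)=\mathbb E\Big[g(v)\Big(\sum_i\tau_i^g-c\Big)\Big],\qquad \mathrm{GFT}(g)=\mathbb E\Big[g(v)\Big(\sum_iv_i-c\Big)\Big].$$
For $\beta\in[0,1]$, the objective is $\mu=\mu_\beta=(1-\beta)\mathrm{Prof}+\beta\,\mathrm{GFT}$. Let $\mu^\star=\sup_g\mu(g)$ and $\mathrm{gap}(g)=\mu^\star-\mu(g)\in[0,n]$. The regret is $\mathbb E\sum_t\mathrm{gap}(g_t)$.

We use the single-agent quantities
$$S_i(p)=\Pr(v_i\ge p),\qquad I_i(p)=\mathbb E(v_i-p)_+,\qquad f_i(\theta,p)=(p-\theta)S_i(p)+\beta I_i(p),$$
all equal to zero at $p=\infty$. Note that $f_i(\theta,p)\le(1-\theta)S_i(p)$. We drop the index when the agent is fixed.

**Definition 2.1.** A marginal with positive density $F'$ on $[0,1]$ is *regular* if $v-S(v)/F'(v)$ is nondecreasing. It is *MHR* if $F'/S$ is nondecreasing.

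**Conventions.** The letter $\kappa$ denotes a polynomial in $n$ and $\log T$ with universal coefficients, which may change from line to line. We write $a\lesssim b$ for $a\le\kappa b$. We may assume that $T$ exceeds any fixed polynomial in $n$.

All estimates are built from averages of bounded observations with fixed conditional means. With suitable logarithmic factors in the sample sizes, the Azuma–Hoeffding inequality and a union bound make all stated error bounds hold with probability at least $1-T^{-3}$. We argue on this event. Algorithms stop at time $T$, and an interruption cannot increase regret because gaps are nonnegative.

**Direct queries.** The mechanism $\mathbf 1\{v_i\ge p\}$ is a *direct query*. Using $\lesssim\varepsilon^{-2}$ of them, we can estimate one value $S_i(p)$ within $\varepsilon$. The same number gives an estimate $\hat I_i$ within $\varepsilon$ at *all* prices: for uniform $z\in[0,1]$, the variable $\mathbf 1\{v_i\ge z\ge p\}$ has mean $I_i(p)$ and is monotone in $p$.

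**Scores and schedules.** Let $B+1$ be the least power of two that is at least $4n$. *Scores* are nondecreasing functions $\psi_i$ with values in $[-B,1]$. They define
$$Z=\sum_i\psi_i(v_i)-c,\qquad x^\psi=\mathbf 1\{Z\ge0\},\qquad \theta_i=c-\sum_{j\ne i}\psi_j(v_j).$$
We call $\theta_i$ the *cost* of agent $i$. It is independent of $v_i$, and $\theta_i>-n>-B$.

A *schedule* for agent $i$ is a nondecreasing map $Q:\mathbb R\to[0,1]\cup\{\infty\}$ with $Q(\theta)=\infty$ for $\theta>2n+1$. It defines the mechanism $\mathbf 1\{v_i\ge Q(\theta_i)\}$. If another agent has score $-B$, then $\theta_i>2n+1$, so this mechanism does not trade.

## 3 Technical Overview

Both algorithms maintain scores that approximate the virtual values. With the other scores fixed, agent $i$ poses a pricing problem with an unobserved random cost. The trade probability is additive over disjoint ranges of this cost. We can therefore perturb the schedule on many ranges at once, using independent random signs, and recover each effect by correlating its sign with the trade bit.

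For general distributions, accuracy $\varepsilon$ leaves $K=1/\varepsilon$ candidate prices, but a good schedule needs only about $k=\varepsilon^{-1/2}$ of them. We measure these few prices by direct queries and test the others in about $k$ parallel groups. The resulting regret is
$$\sqrt{kKT}+k\varepsilon^{-2}+T\varepsilon,$$
and all three terms equal $T^{5/7}$ at $\varepsilon=T^{-2/7}$.

For regular distributions, a ternary search replaces the exhaustive tests. The direct measurements then become the bottleneck. We replace them by interpolation along a binary tree, using ratios in which the unknown distribution of the cost cancels.

For the second best, we run the learners for different weights $\beta$ as Lagrangian learners. A walk on the multipliers balances the budget while starting only $O(\log T)$ of them.

The lower bounds rest on one tradeoff. Putting probability $\nu$ on a narrow range of prices yields information proportional to $\nu^2$, but costs regret of order $\nu^3$.

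## 4 $\widetilde O(T^{5/7})$ Regret for Independent Distributions

**Theorem 4.1.** *For every $\beta\in[0,1]$, there is an algorithm with running time polynomial in $n$ and $T$ such that, for all independent marginals, $\sum_t\mathrm{gap}(g_t)\lesssim T^{5/7}$ with probability at least $1-T^{-3}$.*

Set $K=\lceil T^{2/7}\rceil$, $\varepsilon=1/K$, $k=\lceil\sqrt K\rceil$ and $V=\{0,\varepsilon,\dots,1\}$.

Rounding the values down to $V$ lowers $\mu^\star$ by at most $n\varepsilon$. To see this, draw $\sigma_i(a)$, independently for all $i$ and $a\in V$, from the law of $v_i$ conditioned on $[a,a+\varepsilon)$. If this event is null, put $\sigma_i(a)=a$. Applying $\sigma$ to the rounded profile reproduces the law of $v$, and $g\circ\sigma$ is monotone on $V^n$ for every mechanism $g$. When it trades, each value and each threshold is at most $\varepsilon$ below its counterpart under $g$.

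Conversely, a mechanism on $V^n$ can be run on rounded bids without lowering its objective. At a cost of $nT\varepsilon$ in regret, we thus assume in this section that values lie in $V$ and thresholds lie in $V\cup\{\infty\}$.

### 4.1 Anchors and scores

For each agent we maintain a set $\mathcal A\subseteq V\cup\{\infty\}$ of *anchors*, initially $\{0,\infty\}$. Direct queries provide $\hat I$ and the values $\hat S(a)$ for $a\in\mathcal A$, all within $\varepsilon$. Taking running maxima makes $\hat S$ nonincreasing without increasing its error. Let $\hat f$ be the resulting estimate of $f$, with $\hat f(\theta,\infty)=0$.

For $\theta\in(-B,1]$, round $\theta$ up to a multiple $\theta^+$ of $\varepsilon$, and let $P(\theta)$ be the largest anchor maximizing $\hat f(\theta^+,\cdot)$. Put $P(\theta)=0$ for $\theta\le-B$ and $P(\theta)=\infty$ for $\theta>1$. Since $\hat S$ is nonincreasing, $P$ is nondecreasing. The score is $\psi(v)=\max\{\theta:P(\theta)\le v\}$. It is a multiple of $\varepsilon$, and
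$$\psi(v)\ge\theta\iff v\ge P(\theta).\tag{1}$$

Define $\Phi(\theta)=\mathbb E(\psi(v)-\theta)_+=\int_\theta^\infty S(P(t))\,dt$, and
$$A(\theta,p)=\Phi(\theta)-\mathbb E[(\psi-\theta)\mathbf 1\{v\ge p\}],\qquad D(p)=\mathbb E[\psi\mathbf 1\{v\ge p\}]-f(0,p),$$
$$\ell(\theta,p)=\Phi(\theta)-f(\theta,p)=A(\theta,p)+D(p).$$
We have $A\ge0$ and $D(\infty)=0$. For $p\in V$, the function $A(\cdot,p)$ is convex and vanishes at $\psi(p)$. Hence
$$D(p)=\min_{\theta\in[-B,1]}\ell(\theta,p).\tag{2}$$

**Lemma 4.2.**
1. *For $\theta\ge-B$, $\ |\Phi(\theta)-\max_{a\in\mathcal A}f(\theta,a)|\lesssim\varepsilon$.*
2. *For $\theta>-B$, $\ |D(P(\theta))|=|\ell(\theta,P(\theta))|\lesssim\varepsilon$.*
3. *For $\theta>2n+1$ and every $p$, $\ -D(p)\le A(\theta,p)/(2n)+\kappa\varepsilon$.*

*Proof.* For $\theta>1$, the quantities in parts 1 and 2 vanish. For $\theta\le1$, consider the convex function $\hat\Pi=\max_{a\in\mathcal A}\hat f(\cdot,a)$. Its slopes lie in $[-1,0]$, and $-\hat S(P(t))$ is a subgradient at $t^+$. Also $0\le\hat\Pi(1)\le2\varepsilon$. Thus $\hat\Pi(\theta)$ is within $3\varepsilon$ of $\int_\theta^1\hat S(P(t))\,dt$, and part 1 follows.

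For $\theta\in(-B,1]$, we have $\hat f(\theta,P(\theta))\ge\hat\Pi(\theta)-\varepsilon$. Moreover, $A(\theta,P(\theta))=0$ by (1). This proves part 2.

Part 1 with the anchor $0$ gives $\mathbb E\psi=\Phi(-B)-B\ge-\kappa\varepsilon$. Since $\psi$ is monotone, $\mathbb E[\psi\mathbf 1\{v\ge p\}]\ge S(p)\,\mathbb E\psi$. Hence $-D(p)\le S(p)+\kappa\varepsilon$. For $\theta>2n+1$, we have $A(\theta,p)\ge2nS(p)$, which proves part 3. ∎

Let $L(g)=\mathbb E[Z_+-Zg]$. Conditioning on $v_{-i}$ shows that $L(g)=\mathbb EA_i(\theta_i,\tau_i^g)$ for every $i$, and that
$$\mu(g)=\mathbb EZ_+-L(g)-\sum_i\mathbb ED_i(\tau_i^g).\tag{3}$$

Suppose that $g$ comes from a schedule $Q$ for agent $i$. For $j\neq i$, it depends on $v_j$ only through $\psi_j$, and it does not trade when $\psi_j=-B$. So each threshold of agent $j$ has the form $P_j(t)$ with $t>-B$. By Lemma 4.2(2),
$$\big|\mu(g)-\mathbb EZ_++\mathbb E\ell_i(\theta_i,Q(\theta_i))\big|\lesssim\varepsilon.\tag{4}$$
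Taking $Q=P_i$ gives $\mathbb EZ_+\le\mu^\star+\kappa\varepsilon$.

### 4.2 Proving the regret bound

The main step is the following lemma, proved in Section 4.3. Primes refer to the quantities defined by the enlarged anchor sets.

**Lemma 4.3 (Localized refinement).** *Fix an agent $i$ with $\lesssim k$ anchors and an integer $N\ge K+1$. There is a procedure that plays between $N$ and $\kappa N$ randomized schedules $Q_t$ for this agent and selects $O(nk)$ new anchors, such that*

(a) $\sum_t\mathbb E\ell_i(\theta_i,Q_t(\theta_i))\lesssim\sqrt{kKN}+N\varepsilon$, *where each expectation is conditional on the past;*

(b) *for every mechanism $g$,* $\ -\mathbb ED_i'(\tau_i^g)\le L(g)/(2n)+\kappa\big(\sqrt{kK/N}+\varepsilon\big)$.

*Proof of Theorem 4.1.* In phase $j=0,1,\dots$, apply Lemma 4.3 to each agent with $N_j=2^j(K+1)$, keeping the scores fixed. Then measure the new anchors by direct queries and update all scores. There are $O(\log T)$ phases, so each agent always has $\lesssim k$ anchors.

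Call the scores *$\gamma$-accurate* if
$$\mu^\star-\mathbb EZ_+\le\gamma\qquad\text{and}\qquad L(g)\le2\,\mathrm{gap}(g)+\gamma\ \text{ for all }g.$$
The initial scores are $O(n^2)$-accurate. Suppose that the scores in phase $j$ are $\gamma_j$-accurate, and put $\delta_j=\sqrt{kK/N_j}+\varepsilon$. Identity (3) for the new scores and part (b) give
$$L'(g)\le\mathbb EZ'_+-\mu(g)+\tfrac12L(g)+\kappa\delta_j\le(\mathbb EZ_+'-\mu^\star)+2\,\mathrm{gap}(g)+\tfrac12\gamma_j+\kappa\delta_j .$$
Choosing an optimal $g$ and using $L'\ge0$ gives the first condition for the new scores, with $\gamma_{j+1}=\gamma_j/2+\kappa\delta_j$. Using $\mathbb EZ'_+\le\mu^\star+\kappa\varepsilon$ gives the second. Since $\delta_{j+1}\ge\delta_j/\sqrt2$, we conclude that $\gamma_j\lesssim\delta_j$.

By (4) and part (a), the conditional expected gaps in phase $j$ sum to $\lesssim N_j\delta_j+k\varepsilon^{-2}$. Their total over all phases is
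$$\lesssim\sqrt{kKT}+T\varepsilon+k\varepsilon^{-2}\lesssim T^{5/7}.$$
Passing to the gaps of the realized mechanisms adds $\lesssim\sqrt T$ by Azuma–Hoeffding. All computations, including those below, take place on grids of polynomial size. ∎

### 4.3 Low-regret estimation

*Proof of Lemma 4.3.* We drop the index $i$.

**Step 1: Rank the costs.** By (1), $\Pr(\psi_j\ge t)=S_j(P_j(t))$, which is known within $\varepsilon$ for every $t$. Convolve the estimated laws of the other agents' scores to estimate the law of $\theta$. Mix the result, with weight $\varepsilon$, with the uniform law on the $O(n^2K)$ grid values that $\theta$ can take. The resulting distribution function $\hat G$ is uniformly within $n\varepsilon$ of that of $\theta$.

In each round, draw $\zeta$ uniformly from $(0,1]$ and define
$$U=(1-\zeta)\hat G(\theta^-)+\zeta\hat G(\theta),\qquad \vartheta(u)=\min\{t:\hat G(t)\ge u\},$$
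where $\hat G(\theta^-)$ is the left limit. Then $\theta=\vartheta(U)$, and
$$|\Pr(U\le u)-u|\le n\varepsilon\qquad(0\le u\le1).\tag{5}$$
Given $\zeta$, the rank $U$ is increasing in $\theta$. We may therefore specify schedules as functions of $U$, although the learner never observes $U$.

Write $P[u]=P(\vartheta(u))$, extended by $0$ for $u\le0$ and by $\infty$ for $u>1$. Put $u^\star=\hat G(2n+1)$. The *home* of a price $p\in V$ is $h(p)=\hat G(\psi(p))\le u^\star$. By (1),
$$P[u]\le p\iff u\le h(p).\tag{6}$$
There are $\lesssim k$ distinct homes.

**Step 2: Form windows.** A *scale* is a power of two $\lambda\in[n\varepsilon,1]$, and $\lambda_0<2n\varepsilon$ is the smallest scale. At scale $\lambda$, the *windows* are the intervals $W=[j\lambda,(j+1)\lambda)$ that contain a home. Let $m_W$ be the number of prices with home in $W$, and put
$$q_W=\hat S(P[(j-1)\lambda])-\hat S(P[(j+2)\lambda])+2\varepsilon .$$
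By (6), every price with home in $W$ lies between these two anchors, and $q_W$ bounds the variation of $S$ between them. At each scale, telescoping and Cauchy–Schwarz give
$$\sum_W(q_W+\lambda)=O(1),\qquad\sum_W\sqrt{m_W}\lesssim\sqrt{kK}.\tag{7}$$

**Step 3: Run the experiments.** We run an experiment of $N$ rounds for each scale, each side (left or right), and each residue of $j$ modulo $3$. According to the side, let
$$J_p=(h(p)-\lambda,h(p)]\qquad\text{or}\qquad J_p=(h(p),h(p)+\lambda].$$
Initially, $p$ is *active* if its window has the chosen residue and $J_p\subseteq(0,u^\star]$.

In each round, every window with active prices selects one of them in cyclic order and draws an independent sign $\sigma_W$. If $\sigma_W=1$, it overwrites $P[\cdot]$ on $J_p$ by its selected price $p$. The intervals of different windows are disjoint, and by (6) the result is nondecreasing. It is therefore a schedule.

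If $z$ is the trade bit, the conditional mean of $2\sigma_Wz$ is
$$\mathbb E\big[\mathbf 1\{U\in J_p\}\big(S(p)-S(P[U])\big)\big].$$
On $J_p$, the function $S(p)-S(P[u])$ is monotone and at most $q_W$ in absolute value. By (5) and integration by parts, replacing the law of $U$ by Lebesgue measure changes this mean by at most $4n\varepsilon q_W$.

After $p$ has been selected $t$ times, add $\int_{J_p}\hat S(P[u])\,du$ to the average of its observations, divide by $\lambda$, and clip to $[0,1]$. This estimates $S(p)$ within the known radius
$$r_t=\frac1\lambda\Big(C_0\sqrt{\frac{\log T}{t}}+4n\varepsilon q_W\Big)+\varepsilon,$$
where $C_0$ is a universal constant.

Let $\bar\ell(p)=\max_{u\in J_p}\ell(\vartheta(u),p)$. Substituting the estimates for $S$ and $I$ approximates $\bar\ell(p)$ within $\kappa_1r_t$, where $\kappa_1=B+2n+3$. Put $M=4n(B+1)$, and deactivate $p$ as soon as this approximation reaches $(\kappa_1+M)r_t$. Consequently,
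$$r_t\le\bar\ell(p)/M\ \text{ if $p$ is deactivated},\qquad\bar\ell(p)\lesssim r_t\ \text{ if it stays active}.\tag{8}$$

**Step 4: Bound the loss.** The unmodified schedule has loss $\lesssim\varepsilon$ by Lemma 4.2(2). By (5), overwriting on $J_p$ adds at most $3\lambda\bar\ell(p)_+$ to this bound. The first selection of a price contributes $\lesssim1$. By (8), a price selected $t$ times contributes in total
$$\lesssim\sqrt t+t\varepsilon(q_W+\lambda).$$
Each window therefore contributes $\lesssim\sqrt{m_WN}+N\varepsilon(q_W+\lambda)$. Now (7) proves (a).

**Step 5: Bound the errors.** Each price $p$ also has a default estimate: if $W=[j\lambda_0,(j+1)\lambda_0)$ contains its home, use $\hat S(P[(j+2)\lambda_0])$, with radius $q_W$. Among this estimate and the final estimates of all experiments, let $\tilde S(p)$ be one with the smallest radius, and call that radius $r(p)$. For a sufficiently large $\kappa$, define
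$$\xi(u)=\sum_\lambda\ \sum_{W:\ \mathrm{dist}(u,W)\le2\lambda}\Big[\frac\kappa\lambda\Big(\sqrt{\frac{m_W}N}+\varepsilon q_W\Big)+\varepsilon\Big].$$
By (5), $\Pr(\mathrm{dist}(U,W)\le2\lambda)\le7\lambda$. Hence (7) gives $\mathbb E\xi(U)\lesssim\sqrt{kK/N}+\varepsilon$. We claim that
$$r(p)\le\frac{\ell(\vartheta(u),p)_+}{M}+\xi(u)\qquad\text{for all }p\in V,\ u\in(0,u^\star].\tag{9}$$

If $|u-h(p)|<\lambda_0$, the default estimate suffices. Otherwise, choose $\lambda\le|u-h(p)|<2\lambda$ and the side containing $u$. Then $J_p$ lies between $h(p)$ and $u$, so $p$ takes part in the corresponding experiment. Since $\ell(\cdot,p)$ is convex and minimized at $\psi(p)$, we have $\bar\ell(p)\le\ell(\vartheta(u),p)$. If $p$ was deactivated, (8) proves the claim. If not, it was selected at least $N/(2m_W)$ times, and its radius is at most $\xi(u)$.

**Step 6: Choose the new anchors.** For $\theta\in[-B,1]$, consider the lines
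$$\underline f(\theta,p)=(p-\theta)\tilde S(p)+\beta\hat I(p)-(B+1)r(p)-\varepsilon,\qquad p\in V.$$
They satisfy $f-2(B+1)r(p)-2\varepsilon\le\underline f\le f$. Their upper envelope is convex, with slopes in $[-1,0]$. Cut $[-B,1]$ into $O(nk)$ intervals of length at most $1/k$, inside each of which this slope varies by at most $1/k$. On each interval, a line attaining the envelope at an interior point stays within $k^{-2}\le\varepsilon$ of it. The prices of these lines are the new anchors.

Apply Lemma 4.2(1) and (2) to the enlarged anchor set. The new anchors and the old anchors give, respectively,
$$-D'(p)\le2(B+1)r(p)+\kappa\varepsilon,\qquad -D'(p)\le-D(p)+\kappa\varepsilon .$$
It follows that, for all $p$ and $u$,
$$-D'(p)\le\frac{A(\vartheta(u),p)}{2n}+\kappa(\xi(u)+\varepsilon).$$
Indeed, if $D(p)\ge0$, the second inequality suffices. If $u>u^\star$, combine the second inequality with Lemma 4.2(3). In the remaining case $\ell_+\le A$, and we combine the first inequality with (9). Substituting $p=\tau_i^g$ and $u=U$ and taking expectations proves (b). ∎

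## 5 $\widetilde O(T^{2/3})$ Regret for Regular Distributions

**Theorem 5.1.** *For every $\beta\in[0,1]$, there is an algorithm with running time polynomial in $n$ and $T$ such that, for all independent regular marginals, $\sum_t\mathrm{gap}(g_t)\lesssim T^{2/3}$ with probability at least $1-T^{-3}$.*

In this section values are not rounded, and we identify the price $1$ with $\infty$. Define the nondecreasing functions
$$\phi^0(v)=v-S(v)/F'(v),\qquad\phi(v)=\beta v+(1-\beta)\phi^0(v),\qquad\bar\phi=\max\{\phi,-B\}.$$
Integration by parts gives $f(\theta,p)=\mathbb E[(\phi-\theta)\mathbf 1\{v\ge p\}]$, and hence $\mu(g)=\mathbb E[g(\sum_i\phi_i-c)]$. The loss of price $p$ at cost $\theta$ is
$$\ell^\star(\theta,p)=\max_{p'}f(\theta,p')-f(\theta,p)=\mathbb E\big[(\phi-\theta)_+\mathbf 1\{v<p\}+(\theta-\phi)_+\mathbf 1\{v\ge p\}\big].\tag{10}$$
For $\theta\in[t_0,t_1]$ and $p\in[p_0,p_1]$, we have
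$$\ell^\star(\theta,p)\le\ell^\star(t_0,p_1)+\ell^\star(t_1,p_0)=\ell^\star(t_0,p_0)+\ell^\star(t_1,p_1)+(t_1-t_0)\big(S(p_0)-S(p_1)\big).\tag{11}$$
The inequality bounds the two terms of (10) separately. The equality follows from the definition of $f$.

### 5.1 Proving the regret bound

**Lemma 5.2 (Learning virtual values).** *Fix scores, an agent with cost $\theta$, and a power of two $\varepsilon\le1$. Let $Q^\circ$ be this agent's schedule implementing $x^\psi$. There is a procedure that uses $\lesssim\varepsilon^{-2}$ direct queries and $\lesssim\varepsilon^{-3}$ schedules $Q_t$, and returns a score $\psi'$, such that*

(a) $\sum_t\mathbb E\ell^\star(\theta,Q_t(\theta))\lesssim\varepsilon^{-3}\big(\mathbb E\ell^\star(\theta,Q^\circ(\theta))+\varepsilon\big)$;

(b) $\mathbb E\big(|\psi'-\bar\phi|-|\bar\phi-\theta|/(5n)\big)_+\lesssim\varepsilon$ *and* $\mathbb E[(\bar\phi-\phi)\mathbf 1\{\psi'>-B\}]\lesssim\varepsilon$.

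*Proof of Theorem 5.1.* Start with $\psi_i\equiv-B$. For $\varepsilon=1,\frac12,\frac14,\dots$, down to order $T^{-1/3}$, apply Lemma 5.2 to every agent and then update all scores. Afterwards, play $x^\psi$.

Let $\bar Z=\sum_i\bar\phi_i-c$. The rule $x^\star=\mathbf 1\{\bar Z\ge0\}$ is optimal, since truncation at $-B$ does not change the sign of the virtual surplus. Thus
$$\mathrm{gap}(g)=\mathbb E\big[|\bar Z|\,|g-x^\star|\big]+\sum_j\mathbb E[(\bar\phi_j-\phi_j)g].\tag{12}$$
Put $\rho_j=|\psi_j-\bar\phi_j|$ and $Y_i=\bar\phi_i-\theta_i$. We track the potential
$$\gamma=\mathbb EX+\sum_j\mathbb E[(\bar\phi_j-\phi_j)\mathbf 1\{\psi_j>-B\}],\qquad X=\Big(\sum_j\rho_j-\frac{|\bar Z|}4\Big)_+ .$$
By definition,
$$|Y_i-\bar Z|\le\sum_{j\ne i}\rho_j\le|\bar Z|/4+X.\tag{13}$$

*The potential contracts.* By Lemma 5.2(b), $\rho_i'\le|Y_i|/(5n)+X_i'$ for some $X_i'\ge0$ with $\mathbb EX_i'\lesssim\varepsilon$. Summing and using (13) gives $\sum_i\rho_i'\le|\bar Z|/4+X/5+\sum_iX_i'$. Hence $\gamma'\le\gamma/5+\kappa\varepsilon$. Initially $\gamma=O(n^2)$, so $\gamma\lesssim\varepsilon$ in every phase.

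*The current mechanism is good.* Where $x^\psi\ne x^\star$, we have $|\bar Z|\le\sum_j\rho_j$. Where $x^\psi\ne\mathbf 1\{Y_i\ge0\}$, we have $|Y_i|\le\rho_i$, and again $|\bar Z|\le\sum_j\rho_j$. In both cases, $\sum_j\rho_j\le4X/3$. Moreover, $x^\psi$ trades only if all scores exceed $-B$. Therefore
$$\mathrm{gap}(x^\psi)\le\tfrac43\gamma,\qquad\mathbb E\ell_i^\star(\theta_i,Q^\circ(\theta_i))\le\tfrac43\gamma .$$

*Schedules are controlled by their loss.* Let $g$ come from a schedule $Q$ for agent $i$. By (13),
$$\tfrac34\mathbb E\big[|\bar Z||g-x^\star|\big]\le\mathbb E[(Y_i)_+-Y_ig]+\mathbb EX=\mathbb E\ell_i^\star(\theta_i,Q(\theta_i))-\mathbb E[(\bar\phi_i-\phi_i)g]+\mathbb EX .$$
Since $g$ trades only if all other scores exceed $-B$, (12) yields $\mathrm{gap}(g)\le\frac43\big(\mathbb E\ell_i^\star(\theta_i,Q(\theta_i))+\gamma\big)$.

By Lemma 5.2(a), a phase costs $\lesssim\varepsilon^{-2}$. Both the phases and the remaining rounds therefore cost $\lesssim T^{2/3}$. ∎

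### 5.2 Searching for one price

The next lemma adapts the half-concavity argument of [19].

**Lemma 5.3.** *Suppose that $f(t,\cdot)$ can be evaluated on $[p_0,p_1]$ with error at most $e$, where $e$ is unknown. Then $O(\log^2(2n/\varepsilon))$ evaluations find a price whose value is within $O(e+\varepsilon)$ of the maximum on this interval, for any $t\in[-B,1]$.*

*Proof.* The derivative of $f=f(t,\cdot)$ is $(t-\phi)F'$. So $f$ is unimodal, and it is nondecreasing below $t$. If $p_1\le t$, return $p_1$. Otherwise, we may assume $p_0\ge t$.

Let $p^\star$ be the smallest maximizer on the interval. On $(p_0,p^\star)$ we have $\phi^0\le\phi\le t$, and
$$f'(p)=S(p)\Big(1-\beta-\frac{p-t}{(p-t)+(t-\phi^0(p))}\Big).$$
Both factors are nonincreasing and lie in $[0,1]$. Thus $f$ is concave and $1$-Lipschitz on $[p_0,p^\star]$.

First suppose that $e$ is known. Given a current interval $[l,r]$, evaluate its trisection points $a<b$. If the estimate at $b$ exceeds that at $a$ by more than $2e$, keep $[a,r]$. By unimodality, this does not discard $p^\star$. Otherwise, keep $[l,b]$. If this discards $p^\star$, concavity gives $f(p^\star)-f(b)\le f(b)-f(a)\le4e$.

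Stop at length $\varepsilon$ and evaluate the left endpoint. If $p^\star$ was never discarded, this endpoint is $\varepsilon$-optimal. In either case, the evaluated point with the best estimate is $O(e+\varepsilon)$-optimal.

For unknown $e$, run the search for each guess $\varepsilon,2\varepsilon,4\varepsilon,\dots$ up to order $n$, and return the point with the best estimate overall. ∎

### 5.3 Learning virtual values along a tree

*Proof of Lemma 5.2.* Begin by computing $\hat I$ within $\varepsilon$.

**Step 1: Build a tree over the costs.** Repeatedly bisect $[-B,1]$. The *nodes* are the resulting intervals of length at least $2\varepsilon$. For each power of two $s\in[\varepsilon,B+1]$, let $\mathcal T_s=\{-B+js:j\ge0\}$. We assign to each $t\in\mathcal T_\varepsilon$ a price $P(t)$, nondecreasing in $t$, and an estimate $\hat S_t$ of $S(P(t))$. Write $\omega(t)=\ell^\star(t,P(t))$.

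For $t\ge1$, set $P(t)=1$ and $\hat S_t=0$, so that $\omega(t)=0$. Find $P(-B)$ and $\hat S_{-B}$ by Lemma 5.3, using direct queries of accuracy $\varepsilon$. Then $\omega(-B)\lesssim\varepsilon$.

Next, process the nodes in order of decreasing length. A node $J=[t_0,t_1]$ of length $s$ assigns to its midpoint $t$ a price in $[p_0,p_1]=[P(t_0),P(t_1)]$. For the analysis, it also receives a window $\tilde J$, the mass $\lambda_J=\Pr(\theta\in\tilde J)$, and an error $e_J$.

Put $M=4(5n+1)$. If $s>1/M$, the node is *coarse*, and it applies Lemma 5.3 with direct queries. For these $O(n^2)$ nodes, set $\tilde J=\mathbb R$ and $e_J=\varepsilon$.

**Step 2: Process the fine nodes.** If $s\le1/M$, define
$$\tilde t_0=\max\{-B,t_0-Ms\},\qquad\tilde t_1=t_1+Ms,\qquad\tilde J=[\tilde t_0,\tilde t_1),$$
$$q_J=S(P(\tilde t_0))-S(P(\tilde t_1)),\qquad m_J=\lambda_Jq_J .$$
The *base schedule* at this depth maps $\theta\in[t',t'+s)$, for $t'\in\mathcal T_s$, to the projection of $Q^\circ(\theta)$ onto $[P(t'),P(t'+s)]$.

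To *compare* prices $p,p'\in[P(\tilde t_0),P(\tilde t_1)]$, draw a sign $\sigma$. Overwrite the base schedule on $\tilde J$ by $p$ if $\sigma=1$, and by $p'$ otherwise. If $z$ is the trade bit, then $2\sigma z$ has mean $\lambda_J(S(p)-S(p'))$.

The nodes of one depth form $2M+1$ classes with disjoint windows. We process all nodes of a class simultaneously, with independent signs. The result is always nondecreasing and allows no trade at costs above $2$, so it is a schedule.

Each node first estimates $m_J$ within $\varepsilon$ by comparing $P(\tilde t_0)$ with $P(\tilde t_1)$ for $\lesssim\varepsilon^{-2}$ rounds.

- If the estimate is below $2\varepsilon$, the node is *light*, and $m_J\le3\varepsilon$. It chooses whichever of $p_0,p_1$ has the larger estimated value of $f(t,\cdot)$, and copies that endpoint's estimate of $S$. Set $e_J=sq_J$.
- Otherwise the node is *heavy*. Then $m_J\ge\varepsilon$, and $m_J$ is known within a factor of two. The node applies Lemma 5.3 with the following evaluations.

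To evaluate $p\in[p_0,p_1]$, a heavy node estimates
$$y=\lambda_J(S(p)-S(p_1))\qquad\text{and}\qquad y_0=\lambda_J(S(p_0)-S(p_1))$$
within $\delta=\varepsilon\sqrt{m_J}$. This takes $\lesssim\varepsilon^{-2}/m_J$ rounds. Write $y=ay_0$ with $a\in[0,1]$, and let $\hat a\in[0,1]$ minimize $|\hat y-\hat a\hat y_0|$. The triangle inequality gives $|\hat a-a|y_0\le4\delta$. We estimate $S(p)$ by
$$\hat a\hat S_{t_0}+(1-\hat a)\hat S_{t_1}.$$
Its error exceeds the larger endpoint error by at most $e_J:=4\varepsilon\sqrt{m_J}/\lambda_J$. Computing this estimate does not require knowing $\lambda_J$.

**Step 3: Bound the errors.** At each fine depth, both $\sum_J\lambda_J$ and $\sum_Jq_J$ are at most $2M+1$. By Cauchy–Schwarz, so is $\sum_J\sqrt{m_J}$. Heavy nodes have $\lambda_Je_J=4\varepsilon\sqrt{m_J}$, and light nodes have $\lambda_Je_J\le3\varepsilon s$. Summing over all nodes,
$$\sum_J\lambda_Je_J\lesssim\varepsilon.\tag{14}$$

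Let $\mathrm{err}(t)=\varepsilon+\sum_{J:\,t\in\operatorname{int}J}e_J$. By induction, $|\hat S_t-S(P(t))|\le\mathrm{err}(t)$. We claim that the midpoint $t$ of each node $[t_0,t_1]$ satisfies
$$\omega(t)\le\max\{\omega(t_0),\omega(t_1)\}+\kappa\,\mathrm{err}(t).$$

For coarse and heavy nodes, Lemma 5.3 reduces this to showing that $\min_{[p_0,p_1]}\ell^\star(t,\cdot)\le\max\{\omega(t_0),\omega(t_1)\}$. If the interval contains a maximizer of $f(t,\cdot)$, the minimum is zero. If a maximizer lies to its left, (10) gives $\ell^\star(t,p_0)\le\omega(t_0)$. The remaining case is symmetric.

For light nodes, convexity of $\ell^\star(\cdot,p)$ and the equality in (11) give
$$\ell^\star(t,p_0)+\ell^\star(t,p_1)\le\omega(t_0)+\omega(t_1)+sq_J/2 .$$
Choosing between $p_0$ and $p_1$ by their estimates costs $\lesssim\mathrm{err}(t)$, which proves the claim. As the tree has logarithmic depth, $\omega(t)\lesssim\mathrm{err}(t)$.

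For $t\in\mathcal T_s$, let $N_s(t)=[t-(2M+1)s,\ t+(2M+1)s)$. A node $J$ with $t$ in its interior contains $[t-s,t+s]$, so $\theta\in N_s(t)$ implies $\theta\in\tilde J$. Each cost belongs to at most $4M+2$ of the intervals $N_s(t)$. Therefore (14) gives, for every $s$,
$$\sum_{t\in\mathcal T_s}\Pr(\theta\in N_s(t))\,\omega(t)\lesssim\varepsilon.\tag{15}$$

**Step 4: Bound the loss.** Suppose that the projection moves $Q^\circ(\theta)$ to an endpoint price $P(t')$. The inequality in (11) bounds the new loss by $\ell^\star(\theta,Q^\circ(\theta))+\omega(t')$. By (15), the base schedule has expected loss at most $\mathbb E\ell^\star(\theta,Q^\circ(\theta))+\kappa\varepsilon$.

By (11) again, a comparison at node $J$ adds at most
$$\lambda_J\big(\omega(\tilde t_0)+\omega(\tilde t_1)\big)+(2M+1)s\,m_J .$$
By (15), the first terms sum to $\lesssim\varepsilon$ in each round. Node $J$ makes comparisons for $\lesssim\varepsilon^{-2}/\max\{m_J,\varepsilon\}$ rounds. Its second terms therefore sum to $\lesssim s\varepsilon^{-2}$, which gives $\lesssim\varepsilon^{-2}$ over all nodes. Each class takes $\lesssim\varepsilon^{-3}$ rounds, and (a) follows.

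**Step 5: Define the score.** Let $\psi'(v)$ be the largest $t\in\mathcal T_\varepsilon\cap[-B,1]$ with $P(t)\le v$, or $-B$ if there is none. By (10), the second expectation in (b) is at most $\omega(-B)\lesssim\varepsilon$.

For the first, suppose that $\rho=|\psi'(v)-\bar\phi(v)|\ge4\varepsilon$ and $|\bar\phi(v)-\theta|\le5n\rho$. Choose a power of two $s\in(\rho/8,\rho/4]$.

- If $\psi'(v)>\bar\phi(v)$, take the largest $t\in\mathcal T_s$ with $t\le\psi'(v)$. Then $v\ge P(t)$ and $t-\phi(v)\ge\rho/2$.
- If $\psi'(v)<\bar\phi(v)$, take the smallest $t\in\mathcal T_s$ with $t>\psi'(v)$. Then $v<P(t)$ and $\phi(v)-t\ge\rho/2$.

In both cases, the integrand defining $\omega(t)$ in (10) is at least $\rho/2$ at $v$. Also $|\theta-t|\le(5n+1)\rho<2Ms$. Since $v$ and $\theta$ are independent, the first expectation in (b) is at most
$$4\varepsilon+2\sum_s\sum_{t\in\mathcal T_s}\Pr(\theta\in N_s(t))\,\omega(t)\lesssim\varepsilon .\qquad∎$$

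## 6 Regret Against the Second Best

We now restrict attention to bilateral trade. Let $\mathrm{SB}$ be the supremum of the expected gains from trade over lotteries of mechanisms with nonnegative expected profit. For independent values, allowing Bayesian incentive compatible, interim individually rational mechanisms does not increase this benchmark [14, 17].

**Theorem 6.1.** *For independent valuations, there is a polynomial-time algorithm with*
$$T\cdot\mathrm{SB}-\mathbb E\sum_t\mathrm{GFT}(g_t)=\widetilde O(T^{5/7}).$$
*Its total profit is nonnegative in expectation, and also with probability $1-O(T^{-2})$. For regular marginals, the bound can be improved to $\widetilde O(T^{2/3})$.*

*Proof.* **Step 1: Bound the multiplier.** Let $\pi^\circ$ be the best expected profit of posted prices, and let
$$\mathrm{FB}=\mathbb E(b-s)_+=\int_0^1\Pr(s\le z)\Pr(b\ge z)\,dz\ \ge\ \mathrm{SB}.$$
The set where a factor is below $1/T$ contributes at most $1/T$. The rest splits into $O(\log T)$ intervals on which each factor varies by at most a factor of two. Posting prices near the ends of such an interval shows that $\pi^\circ$ is at least a quarter of its contribution. Hence
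$$\mathrm{FB}\le\Lambda\pi^\circ+1/T$$
for a known $\Lambda=O(\log T)$ with $\Lambda\ge2$.

For $\alpha\ge0$, let $d(\alpha)=\sup_g(\mathrm{GFT}(g)+\alpha\mathrm{Prof}(g))\ge\mathrm{SB}$. Let $\alpha^\star$ minimize $d$ on $[0,\Lambda]$. Applying Theorem 4.1 or 5.1 with $\beta=1/(1+\alpha)$ gives a learner $\mathcal L_\alpha$ whose nonnegative gaps $d(\alpha)-\mathrm{GFT}-\alpha\mathrm{Prof}$ sum to at most $\rho$. Here $\rho\ge T^{2/3}$ is a known bound of the desired order, valid for all $\alpha\le\Lambda$. We pause and resume these learners, and take a union bound over the at most $T$ that are started.

Let $\Sigma$ be the sum of $\mathrm{Prof}(g_t)$ over any set of rounds of $\mathcal L_\alpha$. Since $\mathrm{GFT}+\alpha^\star\mathrm{Prof}\le d(\alpha^\star)\le d(\alpha)$,
$$(\alpha^\star-\alpha)\Sigma\le\rho.\tag{16}$$
For $\alpha=\Lambda$, the inequalities $d(\Lambda)\ge\Lambda\pi^\circ\ge\mathrm{FB}-1/T$ also give $\Sigma\ge-\rho$.

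**Step 2: Monitor the profit.** The threshold payments satisfy
$$\mathrm{Prof}(g)=\mathbb Eg(v)-\sum_{i=1}^2\int_0^1\mathbb E[g(v)g(z,v_{-i})]\,dz .$$
Each product in this formula is a mechanism. One round with a randomly chosen term thus gives an unbiased estimate of $\mathrm{Prof}(g)$ in $[-3,3]$.

A *step* consists of a round $g_t$ of some learner $\mathcal L_{\alpha_t}$, followed with probability $T^{-1/3}$ by such a probe. Importance weighting gives an unbiased estimate $\hat\pi_t$ of $\pi_t=\mathrm{Prof}(g_t)$, with magnitude and variance $O(T^{1/3})$. By Freedman's inequality, after enlarging $\rho$ by logarithmic factors, all partial sums of $\hat\pi_t-\pi_t$ and of $\alpha_t(\hat\pi_t-\pi_t)$ are at most $\rho$ in absolute value. There are $O(T^{2/3})$ probes. These statements fail with probability $O(T^{-2})$.

**Step 3: Walk on the multipliers.** Maintain a sorted list, initially $\{0,\Lambda\}$, and start at $\Lambda$. A *visit* to $\alpha$ runs $\mathcal L_\alpha$ until the sum of the estimates during the visit leaves $(-4\rho,4\rho)$. If the sum is negative, move to the next larger multiplier. If it is positive, move to the next smaller one, or begin a new visit if $\alpha=0$.

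An *edge* is a pair of adjacent multipliers. When an edge of length $w$ has been crossed $\lceil1/w\rceil$ times in each direction, insert its midpoint into the list.

Over a completed visit, $\sum\pi_t$ has the sign of the estimate and magnitude at least $2\rho$. Hence the walk never tries to move above $\Lambda$, and there are $O(T^{1/3})$ visits. If an edge $[\alpha,\alpha']$ of length $w$ is split, (16) at its two endpoints gives
$$\alpha-w/2\le\alpha^\star\le\alpha'+w/2 .$$
So only $O(1)$ edges of each dyadic length are split, and none of length below $1/T$. Only $O(\log T)$ edges and learners ever appear.

**Step 4: Add up the visits.** The overshoots beyond $\pm4\rho$ total $O(T^{2/3})$, so we may ignore them. Crossings of a given edge alternate in direction. The two visits that end in a pair of opposite crossings contribute $0$ to $\sum\hat\pi_t$ and $4\rho w$ to $\sum\alpha_t\hat\pi_t$. Each edge has at most $\lceil1/w\rceil$ such pairs and one unpaired crossing. A positive visit to $0$ increases the first sum and does not affect the second. Including the last, unfinished visit, we obtain
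$$\sum_t\pi_t\ge-\widetilde O(\rho),\qquad\sum_t\alpha_t\pi_t\le\widetilde O(\rho).$$
Since $d(\alpha_t)\ge\mathrm{SB}$,
$$\sum_t\big(\mathrm{SB}-\mathrm{GFT}(g_t)\big)\le\sum_t\alpha_t\pi_t+O(\rho\log T)=\widetilde O(\rho).$$
The probes change both regret and profit by $O(T^{2/3})$. Realized profit differs from the sum of its conditional means by $\widetilde O(\sqrt T)$. Thus, except with probability $O(T^{-2})$, the walk's deficit is at most a known quantity $\rho_0=\widetilde O(\rho)$.

**Step 5: Collect the budget first.** Theorem 4.1 of [6] gives a polynomial-time one-bit algorithm with expected profit regret $\widetilde O(T^{2/3})$ against the best posted prices. It never offers the seller more than it charges the buyer, so its profit and gains from trade are nonnegative. Before starting the walk, run this algorithm until its observed profit reaches $\rho_0+1$ or time runs out.

If this stage lasts $T_0$ rounds, then $\pi^\circ\,\mathbb ET_0\le\rho_0+\widetilde O(T^{2/3})$, because its gaps relative to $\pi^\circ$ are nonnegative. Its regret against $\mathrm{SB}$ is at most $\mathrm{FB}\cdot\mathbb ET_0=\widetilde O(\rho)$.

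Conditionally on the walk starting, the final profit is at least $1$ with probability $1-O(T^{-2})$, and it is always at least $-T$. This proves both budget guarantees for large $T$. For bounded $T$, never trade. ∎

## 7 Matching Lower Bounds

**Theorem 7.1.** *Consider bilateral trade with a seller known to be uniform on $[0,1]$. Every one-bit learner has worst-case profit regret*

(a) $\Omega(T^{5/7})$ *over independent buyers with densities in $[1/2,3/2]$;*

(b) $\Omega(T^{2/3})$ *over independent MHR buyers.*

*The same bounds hold for regret against the second best, for every learner whose expected total profit is nonnegative on these instances.*

### 7.1 The hard instances

Up to null sets, a mechanism is given by a nondecreasing buyer price $\tau(s)\in[0,1]$. The virtual cost of a uniform seller is $(2-\beta)s$, so
$$\mu_\beta=\int_0^1G(s,\tau(s))\,ds,\qquad G(s,p)=\big(p-(2-\beta)s\big)S(p)+\beta I(p),$$
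where $S$ and $I$ refer to the buyer. The largest maximizer of $G(s,\cdot)$ is nondecreasing in $s$. Hence $\mu_\beta^\star=\int\max_pG(s,p)\,ds$.

For a uniform buyer, the integrand $G_0$ is quadratic in $p$. Its maximizer and the optimal value are
$$\tau_\beta(s)=\min\Big\{1,\ s+\frac{1-\beta}{2-\beta}\Big\},\qquad V_\beta=\frac1{6(2-\beta)^2}.$$
Using price $p$ in place of $\tau_\beta(s)$ loses at least $\frac12(p-\tau_\beta(s))^2$. If $\tau_\beta(s)<1$, it loses at most $(p-\tau_\beta(s))^2$.

As in [6, 15], we hide bumps in the demand curve, but we use many at once. Divide $[5/8,3/4]$ into $m$ windows of small width $w=1/(8m)$, and each window into $N$ equal cells. Independently perturb each window with probability $1/2$. A perturbed window receives a uniform sign $\sigma$ and a uniform cell. On that cell, set
$$\varphi(p)=\sigma h\sin^3(2\pi y),$$
where $y\in[0,1]$ is the relative position of $p$ in the cell. Elsewhere set $\varphi=0$. The buyer has survival function $S(p)=1-p+\varphi(p)$. Note that $|\varphi'|\le8hN/w$ and $|\varphi''|\le120hN^2/w^2$.

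- In case (a), take $h=40w^2$ and $N=\lfloor1/(640w)\rfloor$. Then $|\varphi'|\le1/2$.
- In case (b), take $h=w^2/480$ and $N=1$. Then $SS''\le1/4\le(S')^2$, so the buyer is MHR.

The perturbation changes the integrand by
$$Y(s,p)=G-G_0=\big(p-(2-\beta)s\big)\varphi(p)+\beta\int_p^1\varphi .$$
Each bump has integral zero. So $Y$ vanishes outside the perturbed cells, and on each such cell it depends only on that bump. Also $|Y|\le3h$.

**Claim 7.2.** *There is a constant $c_1>0$ such that, for small $w$ and all $\beta\le3/4$, an instance with $m'$ perturbed windows has $\mu_\beta^\star\ge V_\beta+c_1hwm'$.*

*Proof.* Along $p=\tau_\beta(s)$, the coefficient of $\varphi$ in $Y$ is $(1-\beta)(1-p)$. Since each bump has integral zero, it changes the value of $\tau_\beta$ by only $O(hw^2)$. It remains to improve on $\tau_\beta$ by $\Omega(hw)$ in each perturbed window. If $\tau_\beta(s)$ and $p$ lie in the same window, the coefficient of $\varphi(p)$ is at least $1/16-w\ge1/20$.

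In case (a), take any $s$ for which $\tau_\beta(s)$ lies in the window but outside its perturbed cell. Moving the price to a point with $\varphi=h$ gains at least $h/20-hw-w^2\ge w^2/2$.

In case (b), on the part $y\in[1/16,3/16]$ of the window we have $\sigma\varphi'\ge2h/w$, and hence $\sigma\,\partial_pY\ge h/(20w)$. Moving the price within this part by $\sigma h/(40w)$ gains at least $(h/(40w))^2=\Omega(h)$.

In both cases, the gain is available on a set of sellers of measure $\Omega(w)$. ∎

### 7.2 The price of information

**Claim 7.3.** *Let $\beta\in\{0,2/3\}$. For every $\delta>0$ there is $c_2>0$ such that, if $w$ is small and $T\le c_2N/(hw)^2$, every learner satisfies*
$$\mathbb E\sum_t\mu_\beta(g_t)\le T(V_\beta+\delta h),$$
*where the expectation includes the random instance.*

*Proof.* We may assume that the learner is deterministic. Let $\bar{\mathbb E}$ average over the instance, the history and a uniformly random round. For the price function $\tau$ of that round, let
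$$\Delta=\int_0^1(\tau-\tau_\beta)^2\,ds,\qquad\nu_j=\big|\{s:\tau(s)\text{ lies in window }j\}\big| .$$
Then $\mu_\beta\le V_\beta-\Delta/2+\int Y(s,\tau(s))\,ds$. If $\bar{\mathbb E}\Delta>6h$, we are done. So assume that $\bar{\mathbb E}\Delta\le6h=O(w^2)$.

*Concentrating the price is costly.* Suppose that $\nu_j\ge4w$. The sellers with $\tau_\beta(s)$ within $\nu_j/8$ of window $j$ have measure at most $w+\nu_j/4\le\nu_j/2$. So the sellers counted by $\nu_j$ contribute at least $\nu_j^3/128$ to $\Delta$. Consequently, $\sum_j\nu_j^3\le128\Delta+16w^2$. Since $\nu^2\le w\nu+\nu^3/w$,
$$\bar{\mathbb E}\sum_j\nu_j^3=O(w^2),\qquad\bar{\mathbb E}\sum_j\nu_j^2=O(w).\tag{17}$$

*Little is learned about a typical window.* Fix all windows except $j$. Compare the instance in which $j$ is unperturbed with the instance in which it has sign $\sigma$ and cell $l$. Their trade probabilities differ by at most $h\nu_{jl}$, where $\nu_{jl}$ is the measure of the sellers whose price lies in that cell. The one-round KL divergence is therefore at most
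$$\frac{h^2\nu_{jl}^2}{q(1-q)},$$
where $q$ is the trade probability in the second instance.

On the windows $S\in[1/5,1/2]$, so always $q(1-q)\ge\nu_j/10$. If $\Delta\le1/400$, then $q$ is within $1/20+h$ of $\int(1-\tau_\beta)\in\{1/8,9/32\}$, so $q(1-q)=\Omega(1)$. In either case, the divergences summed over $l$ are $O(h^2(\nu_j^2+\Delta\nu_j))$.

Now apply the chain rule for KL divergence. Conditioning on window $j$ being unperturbed at most doubles a nonnegative expectation. By (17), the divergence between the laws of the two transcripts, averaged over $j,\sigma,l$ and the other windows, is
$$O\Big(\frac{Th^2}{mN}\,\bar{\mathbb E}\Big[\sum_j\nu_j^2+\Delta\Big]\Big)=O\Big(\frac{Th^2w^2}N\Big)=O(c_2).\tag{18}$$

*The learner gains little.* Write $\int Y(s,\tau(s))\,ds=\sum_jX_j$ according to the window containing $\tau(s)$, so that $|X_j|\le3h\nu_j$. Fix $a>0$. By (17), the windows with $\nu_j>aw$ contribute $O(h/a^2)$ in expectation.

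For fixed $j,\sigma,l$, the time average of $X_j\mathbf 1\{\nu_j\le aw\}$ is a function of the transcript. It is bounded by $3haw$ and is odd in $\sigma$. Under the transcript law with window $j$ unperturbed, its average over $\sigma$ is zero. By Pinsker's inequality, Jensen's inequality and (18), these terms contribute $O(m\cdot haw\sqrt{c_2})=O(ha\sqrt{c_2})$ in total. Choosing $a$ large and then $c_2$ small proves the claim. ∎

*Proof of Theorem 7.1.* Take $\delta=c_1/48$, and the smallest $m$ for which $T\le c_2N/(hw)^2$. Then $w=\Theta(T^{-1/7})$ in case (a), and $w=\Theta(T^{-1/6})$ in case (b). Thus $Th$ has order $T^{5/7}$ and $T^{2/3}$, respectively. Since $w\,\mathbb Em'=1/16$, Claims 7.2 and 7.3 with $\beta=0$ give average profit regret $\Omega(Th)$.

For the second best, the pairs $(\mathrm{Prof},\mathrm{GFT})$ of lotteries form a convex set that contains a point of positive profit. Lagrangian duality therefore gives $\mathrm{SB}=\inf_{\alpha\ge0}d(\alpha)$, where $d(\alpha)=(1+\alpha)\mu^\star_{1/(1+\alpha)}$. For a uniform buyer, this function is
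$$d_0(\alpha)=\frac{(1+\alpha)^3}{6(1+2\alpha)^2},$$
which has its unique minimum $9/64$ at $\alpha=1/2$.

For $\alpha\ge1/3$, Claim 7.2 gives $d(\alpha)\ge9/64+c_1hwm'$. For $\alpha<1/3$ and small $w$, the same bound follows from $d(\alpha)\ge d_0(1/3)-4h$. Hence the average of $\mathrm{SB}$ over the instances is at least $9/64+c_1h/16$.

On the other hand, nonnegative expected profit and Claim 7.3 give
$$\mathbb E\sum_t\mathrm{GFT}(g_t)\le\tfrac32\,\mathbb E\sum_t\mu_{2/3}(g_t)\le T\Big(\frac9{64}+\frac{c_1h}{32}\Big).$$
The average regret is again $\Omega(Th)$. ∎

### 7.3 Correlated valuations

Finally, hiding the two-point distribution of [11, Example 1] shows that independence cannot simply be dropped.

**Proposition 7.4.** *For correlated valuations, the minimax profit regret with one-bit feedback is at least $T/20$.*

*Proof.* Let $\eta=2^{-T-4}/100$, and choose $z$ uniformly from the first $2^{T+4}$ nonnegative multiples of $\eta$. Let $(s,b)$ be uniform on $\{(z,1/2),(z+\eta,1)\}$. Consider the mechanism with buyer price $1/2$ for $s\le z$, buyer price $1$ for $z<s\le z+\eta$, and no trade otherwise. It earns at least $0.74$.

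A mechanism earns more than $5/8$ only if its buyer price, capped at $2$, increases by more than $1/4$ from $z$ to $z+\eta$. This happens for at most eight values of $z$. A deterministic learner uses at most $2^T$ mechanisms over all possible histories. For at least half of the values of $z$, it therefore earns at most $5/8$ in every round. Averaging over the learner's randomness completes the proof. ∎
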